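\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{constraint}{Constraint}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\II}{\mathcal I}

\title[The normal form of the cubic NLS]{The normal form of the cubic non--linear Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M.~Procesi and C.~Procesi that, for generic tangential sites, the normal form of the cubic Schr\"odinger equation on $\T^n$ reduces to constant coefficients, with blocks of dimension at most $n+1$. The main step is to differentiate the resonance equations with respect to the tangential sites.
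\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of the normal form theorem \cite[Theorem 1]{PP1} for the non--linear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
-\ii u_t+\Delta u=\kappa|u|^2u+\partial_{\bar u}G(u,\bar u)
\end{equation}
on the torus $\T^n$, $n\geq2$. Here $\kappa\neq0$ is real, and $G$ is real analytic and vanishes to order at least six at the origin.

The linear frequencies are integers, and one step of Birkhoff normal form leaves a quartic term for each rectangle with vertices in $\Z^n$. Suppose that a finite set $S$ of modes, the \emph{tangential sites}, is excited. The rectangles with two vertices in $S$ then couple the other modes, with coefficients that depend on the angles of the excited ones. The theorem says that for generic $S$, of any size, the coupled modes fall into groups of at most $n+1$, and that the angles can be removed.

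The difficulty lies in a statement of Euclidean geometry. Join two points of $\R^n\setminus S$ when they form a rectangle with two points of $S$. One has to show that, for generic $S$, the connected components of this graph have at most $n+1$ points. In fact each of them consists of affinely independent points.

\subsection{Background}
The idea of choosing $S$ so as to simplify the resonant terms goes back to Bourgain \cite{Bo}. For $n=2$, Geng, Xu and You \cite{GXY} obtain components with at most two points by arithmetic conditions on $S$. In any dimension, Wang \cite{Wa} bounds the size of related connected sets by $2n+2$ under genericity conditions.

In \cite{PP1} a component is encoded by a system of linear and quadratic equations for one of its points. Systems with more than $n$ independent equations are treated with determinantal varieties and orthogonal invariance. There are also graphs, called degenerate--resonant, whose equations are dependent for every $S$, and these escape the argument of \cite{PP1}. The later paper \cite{PP2}, which covers non--linearities of higher degree, allows finitely many blocks of dimension up to $2n$.

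For the cubic equation, M.~Procesi, C.~Procesi and Nguyen \cite{PPN} excluded the degenerate--resonant graphs by about twenty pages of combinatorial analysis. Together with the algebraic geometry of \cite{PP2}, this gives affine independence. The most recent proof that we know is the unified account of C.~Procesi \cite{P}, which retains both parts.

\subsection{Description of the method}
We treat all graphs by one argument, with no distinction between independent and dependent equations or between the two colors of edges.

\smallskip
{\bf 1.}\quad We take tangential sites with algebraically independent coordinates and differentiate the equations with respect to one site. An affine relation among the points of a component then yields a second relation, involving that site (Lemma \ref{diff}).

\smallskip
{\bf 2.}\quad In a minimal counterexample these relations imply that two edges meet exactly when they have precisely one tangential site in common. This leaves two trees with three edges, and both are easily excluded.

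\smallskip
{\bf 3.}\quad The Tarski--Seidenberg theorem replaces algebraic independence by finitely many polynomial inequalities.

\smallskip
This argument is Part 2, and it is the new content of the paper. Part 1 deduces the normal form. It follows \cite{PP1}, to which the graphs, their lift to a lattice and the change of variables are due, and it is included to make the proof complete. No result of \cite{PP1,PP2,PPN,P} is assumed. Our polynomial inequalities come from elimination, so they are less explicit than the ones in those papers.

Lemma \ref{convex}\,i) appears in \cite{PPN}. Steps 1 and 3 are modelled on the use of equilibrium stresses at generic configurations in rigidity theory, as in Connelly \cite{Co}. The end of step 2 resembles Whitney's theorem on line graphs \cite{Wh}, with its exceptional star and triangle.

\section{Notations}
\subsection{Symplectic formalism}
We rescale \eqref{nls} to $\kappa=\pm2$ and take the positive sign, which gives the Hamiltonian of \cite{PP1}. The other choice only changes the sign of the quartic terms. In Fourier coefficients the equation is $\dot u_k=\{H,u_k\}=\ii\,\partial H/\partial\bar u_k$, where
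\begin{equation}\label{Ham}
H=\sum_{k\in\Z^n}|k|^2|u_k|^2+\sum_{k_1+k_3=k_2+k_4}u_{k_1}\bar u_{k_2}u_{k_3}\bar u_{k_4}
+\int_{\T^n}G(u,\bar u)\frac{d\varphi}{(2\pi)^n}.
\end{equation}
The symplectic form is $\ii\sum du_k\wedge d\bar u_k$. Fix $\rho>0$ and $p>n/2$, and put
$$\|u\|^2=\sum_k|u_k|^2e^{2\rho|k|}\max(1,|k|)^{2p}.$$
Convolution is bounded for this norm, and $H$ is analytic on a small ball $B_\epsilon$. On complex domains $u$ and $\bar u$ are independent variables, and $|u_k|^2$ in a Hamiltonian means $u_k\bar u_k$.

\subsection{Elliptic--action angle variables}
Let $S=\{v_1,\dots,v_m\}\subset\Z^n$ and $S^c=\Z^n\setminus S$. We use angles $x=(x_1,\dots,x_m)$, conjugate variables $y$, parameters $\xi$, and a row vector $w=(z,\bar z)$ with $z=(z_k)_{k\in S^c}$. The symplectic form is $dy\wedge dx+\ii\,dz\wedge d\bar z$. For $0<\alpha<2$, $s>0$ and $0<r<1$ set
\begin{gather*}
A_\alpha=\{\xi\in\R^m:\ r^\alpha/2\leq\xi_i\leq r^\alpha\},\\
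D(s,r)=\{(x,y,w):\ |{\rm Im}\,x|<s,\ |y|\leq r^2,\ \|w\|\leq r\}.
\end{gather*}
The norm $\|F\|^\lambda_{s,r}$ is the supremum of $|F|$ on $A_\alpha\times D(s,r)$ plus $\lambda$ times the Lipschitz constant of $F$ in $\xi$, where $\lambda=r^\alpha/\max_i|v_i|^2$. Quadratic Hamiltonians are written $-\frac12wMJw^t$, with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Constants $C$ do not depend on $r$.

\section{Main results}
We shall construct a finite list of non--zero polynomials with integer coefficients, the \emph{resonances} (Constraints \ref{c1}, \ref{c2} and \ref{c3}). The list depends only on $n$, and each polynomial has at most $\max(2n+2,9)$ vector variables.

\begin{definition}
The list $S$ is \emph{generic} if no resonance vanishes when its variables are replaced by vectors $v_i$ with distinct indices.
\end{definition}

For each $m$ this removes from $\Z^{nm}$ the zeros of one non--zero polynomial.

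In \S\ref{blocks} we define a finite list $\mathcal M$ of matrices of dimension at most $n+1$. It too depends only on $n$, and the entries are polynomials in $\sqrt{\zeta_1},\dots,\sqrt{\zeta_{2n}}$. Replacing the $\zeta_j$ by coordinates of $\xi$ in all possible ways gives a list $\mathcal M(\xi)$.

\begin{theorem}\label{main}
Let $S$ be generic, $0<\alpha<2$ and $s>0$. For small $r$ there is an analytic symplectic change of variables $\Phi:D(s,r)\to B_{Cr^{\alpha/2}}$, depending analytically on $\xi\in A_\alpha$, for which the following holds.

i) Up to a function of $\xi$ alone, the analytic Hamiltonian $H\circ\Phi$ equals
$$(\omega(\xi),y)+(y,Ay)-\tfrac12wM'(\xi)Jw^t+P(\xi,x,y,w).$$

ii) We have $\omega_i(\xi)=|v_i|^2-2\xi_i+4\sum_j\xi_j$. The matrix $A$ is invertible, with $A_{ii}=1$ and $A_{ij}=2$ for $i\neq j$.

iii) The matrix $M'(\xi)$ is block diagonal. Each block is a scalar matrix plus a member of $\mathcal M(\xi)$, and so has dimension at most $n+1$. All but finitely many blocks are self--adjoint.

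iv) We have $P=P^{(3)}+P^{(4)}+P^{(6)}$, where $P^{(3)}$ is at least cubic in $w$, $P^{(4)}$ is at least quadratic in $w$, and
$$\|P^{(3)}\|^\lambda_{s,r}\leq Cr^{3+\alpha/2},\quad
\|P^{(4)}\|^\lambda_{s,r}\leq Cr^4,\quad
\|P^{(6)}\|^\lambda_{s,r}\leq Cr^{\min(5\alpha,\,1+5\alpha/2)}.$$
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{PP1}, for the same change of variables, with the following corrections to the printed statement.

(a) The last exponent is printed there as a maximum. The estimates in that paper produce a term of each of the two sizes, and so give the minimum.

(b) There $P^{(4)}$ is counted as part of $P^{(6)}$. Our bounds allow this when $\alpha\leq6/5$. For larger $\alpha$ it is not possible, since $P^{(4)}$ contains monomials $4y_i|z_k|^2$, of size $r^4$. The bound on $P$ itself is unaffected, because $r^4\leq r^{3+\alpha/2}$.

(c) The resonances are said there to have $2n$ vector variables. The bound $n+1$ on the components needs $2n+2$ (Remark \ref{sharp}). The number nine comes from Constraint \ref{c2}, which is also imposed in \cite{PP1}.

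(d) With the given $A$ there is no factor $\frac12$ in front of $(y,Ay)$, and the radius of the target ball needs a constant.
\end{remark}

{\bf Outline of the proof.} In \S\ref{prep} we perform the Birkhoff step and isolate the terms quadratic in $w$. In \S\ref{graphs} we attach a graph to these terms and state Theorem \ref{structure}, which describes its components. In \S\ref{proofmain} we use it to remove the angles, and we estimate the remainder. Part 2 proves Theorem \ref{structure} and needs only the definitions of \S\ref{graphs}.

\part{The dynamics}

\section{Preparation}\label{prep}
\subsection{Normal form}
Let $H^{(2)}$ be the quadratic part of \eqref{Ham}. A quartic monomial of \eqref{Ham} is an eigenvector of $\{H^{(2)},\cdot\}$ with eigenvalue $\ii E$, where $E=|k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2$ is an integer. Put
$$F=\sum_{k_1+k_3=k_2+k_4,\ E\neq0}(\ii E)^{-1}u_{k_1}\bar u_{k_2}u_{k_3}\bar u_{k_4}.$$
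The coefficients have modulus at most one, so the vector field of $F$ is majorized by a cubic convolution. Its time--one flow $\Psi$ is therefore analytic and symplectic near $0$. The same majorant gives absolute convergence of the expansions below. Since $\{F,H^{(2)}\}$ cancels the quartic terms with $E\neq0$,
$$H\circ\Psi=H^{(2)}+H^{(4)}_{res}+R,$$
where $H^{(4)}_{res}$ collects the quartic terms with $E=0$, and $R$ is analytic and vanishes to order at least six. Both $H$ and $F$ are invariant under translations of $\T^n$. Hence every monomial $\prod u_k^{\beta_k}\bar u_k^{\beta'_k}$ of $R$ \emph{conserves momentum}: $\sum(\beta_k-\beta'_k)k=0$.

When $k_1+k_3=k_2+k_4$, the condition $E=0$ means $(k_1-k_2,k_3-k_2)=0$, so the four points form a rectangle. The degenerate rectangles contribute $2(\sum|u_k|^2)^2-\sum|u_k|^4$ to $H^{(4)}_{res}$. Every other rectangle contributes four times a monomial and four times its conjugate.

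\subsection{Choice of the tangential sites}
\begin{constraint}\label{c1}
$(v_i-v_j,v_l-v_j)\neq0$ for distinct $i,j,l$.
\end{constraint}
\begin{constraint}\label{c2}
$|\sum\nu_iv_i|^2\neq0$ for $\nu\in\Z^m$ with $0<\sum|\nu_i|\leq9$.
\end{constraint}

Set $u_{v_i}=\sqrt{I_i}\,e^{\ii x_i}$, and $u_k=z_k$ for $k\in S^c$. The symplectic form becomes $dI\wedge dx+\ii\,dz\wedge d\bar z$. By Constraint \ref{c1}, a non--degenerate rectangle has at most two vertices in $S$. Therefore
\begin{equation}\label{HamI}
H\circ\Psi=\sum_i|v_i|^2I_i+(I,AI)+\sum_{k\in S^c}|k|^2|z_k|^2+Q(I,x,w)+P^{(3)}+R,
\end{equation}
where $P^{(3)}$ consists of the terms of $H^{(4)}_{res}$ of degree at least three in $w$, and
\begin{equation}\label{Q}
\begin{split}
Q(I,x,w)={}&4\sum_iI_i\sum_{k\in S^c}|z_k|^2
+4\sum\nolimits^{*}\sqrt{I_iI_j}\,\big(e^{\ii(x_i-x_j)}z_h\bar z_k+{\rm c.c.}\big)\\
&+4\sum\nolimits^{**}\sqrt{I_iI_j}\,\big(e^{-\ii(x_i+x_j)}z_hz_k+{\rm c.c.}\big).
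\end{split}
\end{equation}
The starred sums run over the rectangles with vertices $v_i,v_j\in S$ and $h,k\in S^c$, each counted once. In $\sum^*$ the segment $v_iv_j$ is a side and $h+v_i=k+v_j$. In $\sum^{**}$ it is a diagonal.

\section{Graph representation}\label{graphs}
In this section and in Part 2, $S$ consists of distinct points of $\R^n$, not necessarily integral. For $k\in\R^n$ write
$$\hat k=(1,k)\in\R^{n+1},\qquad \tilde k=(1,k,|k|^2)\in\R^{n+2}.$$
A family of points $k$ is affinely independent when the vectors $\hat k$ are linearly independent.

\subsection{The geometric graph}
\begin{definition}
The graph $\Gamma_S$ has vertex set $\R^n\setminus S$. For $i\neq j$, two vertices $h,k$ are joined by an edge \emph{marked} $\{i,j\}$ if
$$\tilde k-\tilde h=\tilde v_i-\tilde v_j\quad(\text{a \emph{black} edge})\qquad\text{or}\qquad
\tilde k+\tilde h=\tilde v_i+\tilde v_j\quad(\text{a \emph{red} edge}).$$
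\end{definition}

If $S\subset\Z^n$, then $S^c$ is a union of components, and its black and red edges index the sums $\sum^*$ and $\sum^{**}$. The ends of a red edge lie on the sphere with diameter $v_iv_j$, so $S^c$ contains only finitely many red edges.

\subsection{The combinatorial graph}
Let $e_1,\dots,e_m$ be the basis of $\Z^m$. We join $a,b\in\Z^m$ by an edge \emph{marked} $\{i,j\}$ if $a-b=\pm e_i\pm e_j$ with $i\neq j$. Subsets of $\Z^m$ always carry the induced graph.

\begin{definition}
A \emph{realization} of $U\subset\Z^m$ assigns to each $a\in U$ a sign $\sigma_a$ and a point $k_a\in\R^n\setminus S$, in such a way that
\begin{equation}\label{real}
\sigma_a\tilde k_a-\sigma_b\tilde k_b=\sum_i(a_i-b_i)\tilde v_i\qquad\text{for all }a,b\in U.
\end{equation}
The points $k_a$ are not assumed to be distinct.
\end{definition}

A realization sends edges to edges with the same marking. Indeed, the first coordinate of \eqref{real} shows that $\sigma_a=\sigma_b$ if $a-b=e_i-e_j$, which gives a black edge. If $a-b=e_i+e_j$ it shows that $\sigma_a=1$ and $\sigma_b=-1$, which gives a red edge.

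\subsection{Summary of results}
\begin{theorem}\label{structure}
Let $S$ be generic, let $K$ be a connected component of $\Gamma_S$, and choose a \emph{root} $k_0\in K$.

i) The points of $K$ are affinely independent. In particular $|K|\leq n+1$.

ii) There are a connected set $U\subset\Z^m$ containing $0$ and a realization of $U$, assigning the sign $+1$ and the root to $0$, such that $a\mapsto k_a$ is an isomorphism of marked graphs from $U$ onto $K$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proofmain}
\subsection{The change of variables}
Choose a root in each component contained in $S^c$, apply Theorem \ref{structure}, and put $L(k_a)=\sigma_aa\in\Z^m$. Each $a$ is at most $n$ edges away from $0$, so $\sum_i|L(k)_i|\leq2n$ for all $k\in S^c$. Substitute
\begin{equation}\label{change}
z_k=e^{\ii(L(k),x)}z'_k,\qquad I=\xi+\eta,\qquad \eta=y-\sum_{k\in S^c}L(k)|z'_k|^2,
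\end{equation}
with the conjugate formula for $\bar z_k$. This is symplectic, because
$$\ii\,dz_k\wedge d\bar z_k=\ii\,dz'_k\wedge d\bar z'_k+d|z'_k|^2\wedge(L(k),dx).$$
Let $\Phi$ be the composition of \eqref{change} with the changes of variables of \S\ref{prep}. The variable called $w$ in Theorem \ref{main} is $w'=(z',\bar z')$.

Up to a function of $\xi$, the first two terms of \eqref{HamI} equal $(\omega,\eta)+(\eta,A\eta)$, where $\omega_i=|v_i|^2+2(A\xi)_i$. The eigenvalues of $A$ belong to $\{-1,2m-1\}$. This gives ii). It also shows that, up to a function of $\xi$,
$$H\circ\Phi=(\omega,y)+(y,Ay)+Q'+P^{(3)}+P^{(4)}+R,$$
where
\begin{align*}
Q'&=\sum_{k\in S^c}\big(|k|^2-(\omega,L(k))\big)|z_k|^2+Q(\xi,x,w),\\
P^{(4)}&=(\eta,A\eta)-(y,Ay)+Q(I,x,w)-Q(\xi,x,w).
\end{align*}

\subsection{Combinatorial blocks}\label{blocks}
Consider an edge of \eqref{Q}, with $h=k_a$ and $k=k_b$. It is the image of the edge $ab$. If it is black, then $\sigma_a=\sigma_b$ and $L(k)-L(h)=e_i-e_j$. If it is red, then $\sigma_a=-\sigma_b$ and $L(k)+L(h)=e_i+e_j$. In both cases \eqref{change} cancels the exponential, so $Q'$ does not depend on $x$ in the new variables.

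By \eqref{real} we have $\sigma_a-\sum a_i=1$ and $\sigma_a|k_a|^2-\sum a_i|v_i|^2=|k_0|^2$. Hence the coefficient of $|z'_{k_a}|^2$ in $Q'$ is
$$|k_a|^2+4\sum_i\xi_i-\sigma_a(\omega,a)=\sigma_a\Big(|k_0|^2+4\sum_i\xi_i+2(a,\xi)\Big).$$
Define $M_K=(|k_0|^2+4\sum\xi_i)\,{\rm Id}+C_U(\xi)$, where for $a,b\in U$
$$C_U(\xi)_{ab}=\begin{cases}
2(a,\xi)&\text{if }a=b,\\
4\sigma_b\sqrt{\xi_i\xi_j}&\text{if $ab$ is an edge marked }\{i,j\},\\
0&\text{otherwise.}
\end{cases}$$
Put $w_a=z'_{k_a}$ if $\sigma_a=1$, and $w_a=\bar z'_{k_a}$ if $\sigma_a=-1$. The component $K$ contributes $\sum_{a,b}(M_K)_{ab}\,\sigma_b\,w_a\bar w_b$ to $Q'$, and the matrix $(M_K)_{ab}\sigma_b$ is symmetric. Thus $Q'=-\frac12w'M'Jw'^{\,t}$, where $M'$ has the block $M_K$ on the variables $w_a$ and the block $-M_K$ on their conjugates. These blocks are real symmetric unless $K$ contains one of the finitely many red edges.

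A spanning tree of $U$ has at most $n$ edges, so $U$ involves at most $2n$ indices. Let $\mathcal M$ consist of the matrices $\pm C_U(\zeta)$ for the connected sets $U\subset\Z^{2n}$ with $0\in U$, $|U|\leq n+1$ and $\sigma_a:=1+\sum a_i=\pm1$ on $U$. This list is finite, and we have the form stated in i) and iii).

\subsection{The estimates}
Let $(x,y,w')\in D(s,r)$, and allow $\xi$ to be complex, within distance $r^\alpha/8$ of $A_\alpha$. As $L$ is bounded, $\|w\|\leq Cr$ and $|\eta|\leq Cr^2$. Since $\alpha<2$, for small $r$ we have ${\rm Re}\,I_i\geq r^\alpha/4$ and $|I_i|\leq2r^\alpha$. So $\Phi$ is analytic, with values in $B_{Cr^{\alpha/2}}$. Since $\lambda\leq r^\alpha$, Cauchy's inequality in $\xi$ reduces iv) to bounds for the suprema on this domain.

By the convolution bound, $|P^{(3)}|\leq C(r^{\alpha/2}r^3+r^4)\leq Cr^{3+\alpha/2}$.

The functions $\sqrt{I_iI_j}$ have gradient bounded by $C$ on the segment from $\xi$ to $I$, and each site lies on at most $n$ edges. By the Cauchy--Schwarz inequality, $|Q(I,x,w)-Q(\xi,x,w)|\leq C|\eta|\,\|w\|^2$. Hence $|P^{(4)}|\leq Cr^4$.

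Finally, consider the monomials of $R$ of degree at most nine that involve only tangential sites. By conservation of momentum and Constraint \ref{c2} they do not depend on $x$. Their sum is thus a polynomial $g(I)$ with terms of degree three and four. We drop the constant $g(\xi)$ and, regarding $R$ as a function of $(I,x,w)$, write
$$P^{(6)}:=R-g(\xi)=\big(R-R|_{w=0}\big)+\big(R|_{w=0}-g(I)\big)+\big(g(I)-g(\xi)\big).$$
The differential of $R$ in $(u,\bar u)$ vanishes to order five, so the first term is at most $Cr^{1+5\alpha/2}$. The second vanishes to order ten in $(u,\bar u)$ and is at most $Cr^{5\alpha}$. The third is at most $Cr^{2+2\alpha}\leq Cr^{1+5\alpha/2}$. This proves iv). \qed

\part{The geometric theorem}

\section{Two lemmas on realizations}
\subsection{Convexity}
\begin{lemma}\label{convex}
Suppose that $U$ has a realization.

i) No two elements of $U$ differ by $2e_i$.

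ii) Two distinct edges of $U$ with a common vertex have different markings.
\end{lemma}
\begin{proof}
Since $|\cdot|^2$ is strictly convex, $\tilde h+\tilde k=2\tilde l$ implies $h=k=l$.

i) If $a-b=2e_i$, the first coordinate of \eqref{real} gives $\sigma_a=1$ and $\sigma_b=-1$. Then $\tilde k_a+\tilde k_b=2\tilde v_i$, so $k_a=v_i$, which is excluded.

ii) Let $ab$ and $cb$ both be marked $\{i,j\}$, with $a\neq c$. By i), the vectors $a-b$ and $c-b$ cannot differ in just one sign, so they are opposite. Then $\sigma_a\tilde k_a+\sigma_c\tilde k_c=2\sigma_b\tilde k_b$. The first coordinate shows that the three signs agree, and so $k_a=k_b$. Now \eqref{real} gives $\tilde v_i=\pm\tilde v_j$, which is false.
\end{proof}

\subsection{Differentiation}
We say that $S$ is \emph{transcendental} if the $nm$ coordinates of the $v_i$ are algebraically independent over $\Q$. In that case there is a derivation $\partial$ of the field $\R$ taking any prescribed real values on these coordinates. Indeed, a derivation can be prescribed freely on a transcendence basis, and in characteristic zero it extends to every algebraic extension \cite[Ch.~VIII, \S5]{La}. We apply $\partial$ to vectors coordinate by coordinate.

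\begin{lemma}\label{diff}
Let $S$ be transcendental. Take a realization of a finite set $U$, and real numbers $\mu_a$ with $\sum_a\mu_a\sigma_a\hat k_a=0$. Then, for each $i$,
$$\sum_a\mu_a\,a_i\,\sigma_a\hat k_a\in\R\,\hat v_i.$$
\end{lemma}
\begin{proof}
Given $\tau\in\R^n$, choose a derivation with $\partial v_i=\tau$ and $\partial v_j=0$ for $j\neq i$. By \eqref{real}, the quantities $\sigma_ak_a-\sum_ja_jv_j$ and $\frac12(\sigma_a|k_a|^2-\sum_ja_j|v_j|^2)$ do not depend on $a$. Neither do their derivatives
$$Y=\sigma_a\partial k_a-a_i\tau,\qquad
q=\sigma_a(k_a,\partial k_a)-a_i(v_i,\tau).$$
Eliminating $\partial k_a$ gives
$$q=(k_a,Y)+a_i\,(k_a-v_i,\tau).$$
Multiply by $\mu_a\sigma_a$ and sum over $a$. The terms in $q$ and $Y$ vanish, because $\sum\mu_a\sigma_a=0$ and $\sum\mu_a\sigma_ak_a=0$. As $\tau$ is arbitrary, we obtain $\sum\mu_aa_i\sigma_a(k_a-v_i)=0$. That is, $\sum\mu_aa_i\sigma_a\hat k_a=(\sum\mu_aa_i\sigma_a)\,\hat v_i$.
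\end{proof}

\section{Affine independence}
\begin{theorem}\label{geom}
Let $S$ be transcendental. In every realization of a finite connected set $U\subset\Z^m$, the vectors $\hat k_a$, $a\in U$, are linearly independent.
\end{theorem}

\begin{proof}
Take a counterexample with $|U|$ minimal, and write $X_a=\sigma_a\hat k_a$. By \eqref{real},
\begin{equation}\label{lin}
X_a-X_b=\sum_i(a_i-b_i)\hat v_i.
\end{equation}
Removing a leaf of a spanning tree leaves a smaller connected set, whose vectors are independent. So there is exactly one relation $\sum\mu_aX_a=0$, up to a scalar. Let $V=\{a:\mu_a\neq0\}$, and consider the linear map
$$\Theta:\R^V\to\R^{n+1},\qquad\Theta(f)=\sum_{a\in V}\mu_af(a)X_a.$$
Since the relation is unique, \emph{the kernel of $\Theta$ consists of the constant functions}.

Let $\delta_a\in\R^V$ be the indicator function of $a$, let $f_i\in\R^V$ be the function $a\mapsto a_i$, and let $\II$ be the set of indices for which $f_i$ is not constant. For $i\in\II$ the vector $\Theta(f_i)$ is non--zero, and by Lemma \ref{diff} it is a multiple of $\hat v_i$. Hence there are non--zero real numbers $\gamma_a=1/\mu_a$ and $t_i$ with
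\begin{equation}\label{pull}
X_a=\Theta(\gamma_a\delta_a)\quad(a\in V),\qquad\hat v_i=\Theta(t_if_i)\quad(i\in\II).
\end{equation}

\smallskip
\emph{Step 1: $V=U$.} By minimality it is enough to show that $V$ is connected. If it is not, take a shortest path in $U$ between two different components of $V$. Let its ends be $a,b$ and its length be $l$. Its $l-1$ inner vertices are distinct and lie outside $V$.

Let $W$ be the span of the $X_c$ with $c\in V$. By uniqueness of the relation, the vectors $X_c$ of the inner vertices are linearly independent modulo $W$. By \eqref{pull}, $W$ contains $\hat v_i$ for $i\in\II$. So by \eqref{lin} these $l-1$ vectors are, modulo $W$, combinations of the $\hat v_j$ for which $j\notin\II$ occurs in a marking of the path. There are therefore at least $l-1$ such indices $j$. Each occurs at least twice, since $a_j=b_j$.

The markings of the path contain $2l$ indices, counted with repetition, so at most two of these lie in $\II$. Thus $\sum_i|a_i-b_i|\leq2$. This sum is non--zero, and it is even because edges preserve the parity of the sum of the coordinates. By Lemma \ref{convex}\,i), $a$ and $b$ are adjacent. This is a contradiction.

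\smallskip
\emph{Step 2: the markings determine which edges meet.} Now every index in a marking of $U$ belongs to $\II$. For $\nu,\nu'\in\Z^m$ put $\langle\nu,\nu'\rangle=\sum_{i\in\II}t_i\nu_i\nu'_i$. By \eqref{lin} and \eqref{pull}, the function
$$\sum_{i\in\II}t_i(a_i-b_i)f_i-\gamma_a\delta_a+\gamma_b\delta_b$$
lies in the kernel of $\Theta$, so it is constant on $U$. Comparing its values at two vertices gives
\begin{equation}\label{gram}
\langle a-b,c-d\rangle=0,\qquad\langle a-b,c-b\rangle=\gamma_b,\qquad\langle a-b,a-b\rangle=\gamma_a+\gamma_b,
\end{equation}
where different letters denote different vertices. It follows that
\begin{itemize}
\item[$(*)$] two distinct edges of $U$ meet if and only if their markings have exactly one index in common.
\end{itemize}
Indeed, if the markings share only the index $i$, the product of the two edges is $\pm t_i\neq0$, so the edges are not disjoint. Conversely, if the edges meet at $b$, their product is $\pm\gamma_b\neq0$, so the markings intersect. They are not equal, by Lemma \ref{convex}\,ii).

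\smallskip
\emph{Step 3: two trees remain.} Let $T$ be a spanning tree of $U$. We show that, up to renaming the indices, $T$ is one of
$$\xymatrix{a\ar@{-}[r]^{1,2}&b\ar@{-}[r]^{1,3}&c\ar@{-}[r]^{1,2}&d}
\qquad\qquad
\xymatrix{a\ar@{-}[r]^{1,2}&b\ar@{-}[r]^{1,3}\ar@{-}[d]^{2,3}&c\\&d&}$$
Let $a$ be a leaf of $T$, and let its edge $ab$ be marked $\{1,2\}$. If $f_1$ were constant on $U\setminus\{a\}$, then $\hat v_1=\Theta(t_1f_1)$ would be a multiple of $X_a$, and $k_a=v_1$. So the index $1$ occurs on another edge of $T$. The same holds for the index $2$.

Suppose first that another edge $cd$ of $T$ is marked $\{1,2\}$. By $(*)$ it is disjoint from $ab$, and any further edge meets $ab$ if and only if it meets $cd$. So no edge leaves $\{a,b,c,d\}$, and this set is all of $U$. The third edge of $T$ joins $b$ to $c$, say, and its marking contains exactly one of $1,2$. This is the path.

Otherwise $T$ has edges marked $\{1,3\}$ and $\{2,j\}$, with $j\neq1,2$. By $(*)$ both meet $ab$, necessarily at $b$. Call them $bc$ and $bd$. They meet each other, so $j=3$. Every index lies in an even number of the sets $\{1,2\},\{1,3\},\{2,3\}$. So by $(*)$ any further edge meets an even number of the edges $ab,bc,bd$. An edge leaving $\{a,b,c,d\}$ would meet one or three of them. Hence there is no such edge, and $T$ is the star.

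\smallskip
\emph{Step 4: neither tree occurs.} For the star, \eqref{gram} gives $t_i=\pm\gamma_b$ for $i=1,2,3$. For the path it gives
$$t_1=\pm\gamma_b,\qquad\gamma_c=\pm t_1,\qquad t_2=\pm t_1,\qquad t_1+t_3=\gamma_b+\gamma_c.$$
In both cases $t_1,t_2,t_3$ are rational multiples of $\gamma_b$.

Since $n\geq2$, the vectors $\hat v_1,\hat v_2,\hat v_3$ are linearly independent. By \eqref{pull}, so are the integer--valued functions $1,f_1,f_2,f_3$. As $|U|=4$, they form a basis of $\Q^U$. Expand $\delta_b$ in this basis and apply $\gamma_b\Theta$. We find that $k_b$ is a rational linear combination of $v_1,v_2,v_3$.

The points $k_a,k_b,v_1,v_2$ form a rectangle, so two of the non--zero vectors $k_b-v_1$, $k_b-v_2$, $v_1-v_2$ are orthogonal. Both are rational linear combinations of the $v_i$. Their scalar product is thus a polynomial with rational coefficients in the coordinates of the $v_i$. This polynomial is not zero: on keeping only the first coordinates, it becomes a product of two non--zero linear forms. It cannot vanish at a transcendental $S$, and this contradiction proves the theorem.
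\end{proof}

\section{Proof of Theorem \ref{structure}}
\subsection{The resonance inequalities}
We use the Tarski--Seidenberg theorem in the following form \cite[Ch.~2]{BPR}. If a subset of $\R^N$ is defined by a Boolean combination of sign conditions on polynomials with integer coefficients, then so is its image under a coordinate projection.

\begin{lemma}\label{elim}
For each finite connected $U\subset\Z^l$ there is a non--zero polynomial $F_U$ in $l$ vector variables, with integer coefficients, that has the following property. If $F_U(v_1,\dots,v_l)\neq0$, then the vectors $\hat k_a$ are linearly independent in every realization of $U$.
\end{lemma}
\begin{proof}
Let $Z\subset\R^{nl}$ be the set of $(v_1,\dots,v_l)$ for which there are real $\sigma_a,k_a,\mu_a$ satisfying \eqref{real} and
$$\sigma_a^2=1,\qquad|k_a-v_i|^2>0,\qquad\sum\mu_a\hat k_a=0,\qquad\sum\mu_a^2>0.$$
By Tarski--Seidenberg, membership of $Z$ depends only on the signs of finitely many non--zero polynomials with integer coefficients. Let $F_U$ be their product. If $F_U$ were non--zero at a point of $Z$, a neighborhood of that point would lie in $Z$. Almost every point is transcendental, so this would contradict Theorem \ref{geom}.
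\end{proof}

\begin{constraint}\label{c3}
We include among the resonances the polynomials $F_U$ for all $l\leq2n+2$ and all connected $U\subset\Z^l$ with $0\in U$ and $2\leq|U|\leq n+2$.
\end{constraint}
There are finitely many such sets $U$, and they depend only on $n$.

\subsection{The components}
\begin{proof}[Proof of Theorem \ref{structure}]
Consider the $a\in\Z^m$ for which $\tilde k_0+\sum a_i\tilde v_i$ has the form $\sigma_a\tilde k_a$, with $\sigma_a=\pm1$ and $k_a\in\R^n\setminus S$. Let $U$ be the connected component of $0$ in this set. By construction it comes with a realization.

If an edge of $\Gamma_S$ marked $\{i,j\}$ joins $k_a$ to $k$, then $\pm\tilde k=\sigma_a\tilde k_a\pm\tilde v_i\pm\tilde v_j$ for suitable signs. So this edge is the image of an edge of $U$ at $a$. It follows that $U$ maps onto $K$, both on vertices and on edges.

Let $U'\subset U$ be connected, with $0\in U'$ and $|U'|\leq n+2$. A spanning tree of $U'$ has at most $n+1$ edges, so $U'$ involves at most $2n+2$ indices. Apply Lemma \ref{elim} and Constraint \ref{c3} to the corresponding sites. They show that the vectors $\hat k_a\in\R^{n+1}$, $a\in U'$, are linearly independent. In particular $|U'|\neq n+2$.

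Hence $|U|\leq n+1$, and we may take $U'=U$. The points $k_a$ are then affinely independent, and in particular distinct. So $a\mapsto k_a$ is an isomorphism.
\end{proof}

\begin{remark}\label{sharp}
Resonances in fewer than $2n+2$ vector variables cannot give Theorem \ref{structure}. For $j=1,\dots,n+1$ and vectors $k,p_j,q_j$, put
$$d_j=|p_j|^2q_j-(p_j,q_j)p_j,\qquad v_{2j-1}=k+p_j,\qquad v_{2j}=k+p_j+d_j.$$
Since $(p_j,d_j)=0$, the points $k,\,k+d_j,\,v_{2j-1},\,v_{2j}$ form a rectangle. With real parameters, any $2n+1$ of the $v_i$ can be prescribed in a dense open set: $n$ complete pairs determine $k$ as the intersection of $n$ hyperplanes, and the remaining vector is free. So a non--zero polynomial in at most $2n+1$ of the $v_i$ is a non--zero polynomial in the parameters. Given finitely many of these, choose integral parameters at which none vanishes and at which the points $k$, $k+d_j$, $v_i$ are all distinct. The component of $k$ then has at least $n+2$ points.
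\end{remark}

\end{document}
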